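# Model checking on bounded merge-width by pruning to bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dreier and Toruńczyk proved that first-order model checking is fixed-parameter tractable on graphs given with a construction sequence of bounded width. We give a short, self-contained proof that needs no rank-preserving locality theorem. We let each quantifier depth range over its own set of vertices, and we delete redundant vertices from these sets so that the graph of resolved pairs always has bounded degree. The algorithm runs in linear time, as Dreier and Toruńczyk conjectured. For quantifier rank $q$ it needs bounded width only at radius $2^q+2$, rather than $2^{O(q^2)}$.

## 1. Introduction

A *construction sequence* of a graph $G$ with vertex set $V$ maintains a partition of $V$ and two disjoint sets $E,N\subseteq\binom V2$. The pairs in $E\cup N$ are *resolved*. Initially all parts are singletons and no pair is resolved. Each step does one of the following:

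- it *merges* two parts; or
- it *resolves* two parts $P,Q$, possibly equal: it takes the unresolved pairs with one end in $P$ and the other in $Q$, and puts all of them into $E$ or all of them into $N$.

At the end there is one part, every pair is resolved, and $E$ is the edge set of $G$. The *radius-$r$ width* is the largest number of parts that, at any moment, meet a single ball of radius $r$ in the *resolved graph* $(V,E\cup N)$.

As in [DT1], we assume that every resolve step resolves at least one new pair. The sequence is given as a list of steps, each naming a part by one of its vertices. We use the word RAM, and $O_p(\cdot)$ hides a computable function of the parameters $p$.

**Theorem 1.** *There is an algorithm that, given a construction sequence of an $n$-vertex graph $G$ and a first-order sentence $\varphi$ of quantifier rank $q$, decides whether $G\models\varphi$ in time $O_{q,w}(n+|\varphi|)$. Here $w$ is the radius-$(2^q+2)$ width of the sequence.*

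The term $|\varphi|$, which is needed to read the sentence, is left implicit in earlier statements.

### Previous results

Dreier and Toruńczyk [DT1] proved this theorem with time $O_{q,w}(n^3)$ and radius $2^{O(q^2)}$. They conjectured that linear time is possible, as it is for bounded expansion [DKT] and bounded twin-width [BKTW]. Bonnet, Geniet, Kim and Moon [BGKM] sped up their algorithm to $O_{q,w}(n^2)$.

That algorithm updates the local type of every vertex after every step. Since the number of steps is unbounded, an update must not lose any quantifier rank. The proof therefore uses a logic with distance atoms, a two-parameter rank, scatter sentences, and a rank-preserving locality theorem that is proved in a separate paper [DT2]. Grohe and Schweikardt [GS] proved a related locality theorem.

Recently Dreier, Mählmann and Toruńczyk [DMT], using [DMPT], obtained time $O_{\mathcal C,\varphi,\varepsilon}(n^{3+\varepsilon})$ on every monadically dependent class $\mathcal C$, with no sequence supplied. Their algorithm also updates local types through merges and resolves. We do not reprove that result.

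### What is new

We give a different and simpler proof, which carries no logical information from one step to the next. It keeps only sets $W_1,\dots,W_q\subseteq V$, where quantifiers at depth $i$ range over $W_i$. Vertices in none of these sets are discarded.

Just before $P$ and $Q$ are resolved, we shrink each $W_i$ near $P\cup Q$ to one vertex of each type. Boundedly many vertices survive there, so the remaining resolved graph keeps bounded degree. On such a graph, types can be computed from scratch whenever they are needed. At the end the remaining resolved graph is complete and has bounded degree, so it has bounded size.

Separate sets are essential. No proper nonempty induced subgraph of a cycle satisfies "every vertex has two neighbours". Yet this sentence stays true if its first variable ranges over one vertex and the other two range over that vertex's neighbours.

Sections 2 and 3 contain the whole proof. It uses only textbook properties of types, and one union–find theorem that is needed only to improve quadratic time to linear. The linear time bound and the radius $2^q+2$ are also new. Section 4 shows that this radius is optimal up to a constant factor unless $\mathrm{FPT}=\mathrm{AW}[*]$.

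Several ingredients are classical. Depth-dependent quantifier ranges go back to Ferrante and Rackoff [FR]. Shrinking quantifier ranges in order to delete irrelevant vertices is used for minor-closed classes in [GST], and keeping one representative of each type is used in [BKTW]. Lemma 2 is a distance-halving argument in the style of Schwentick [Sch]. Lemma 3 is a form of Seese's theorem [See]. We prove both.

## 2. Two lemmas on types

A *structure* $A$ is a finite set of vertices with two symmetric irreflexive relations $E,N$ and finitely many unary predicates, called *colours*. Colours may overlap. Neighbours, degrees and distances refer to the graph with edge set $E\cup N$.

Let $\mathrm{tp}_0(A,\bar a)$ be the set of atomic formulas satisfied by the tuple $\bar a$, and for $k\ge1$ let
$$\mathrm{tp}_k(A,\bar a)=\{\mathrm{tp}_{k-1}(A,\bar a c): c\in A\}.$$
Write $\bar a\equiv^A_k\bar a'$ if $\mathrm{tp}_k(A,\bar a)=\mathrm{tp}_k(A,\bar a')$. We use two standard facts [L, Chapter 3].

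- **(T1)** We have $\bar a\equiv_k^A\bar a'$ if and only if $\bar a$ and $\bar a'$ satisfy the same formulas of quantifier rank at most $k$ in $A$. In particular, equivalence survives lowering $k$, and permuting, repeating or omitting the same coordinates in both tuples.
- **(T2)** The number of possible types $\mathrm{tp}_k(A,\bar a)$, and their size, are bounded by a computable function of $k$, $|\bar a|$ and the number of colours.

Given $X\subseteq A$, the *level* $\ell(v)$ of a vertex $v$ is its distance from $X$, possibly infinite. Let $A[X,\rho]$ be the substructure induced on the vertices of level at most $\rho$, with one new colour for each of the levels $0,\dots,\rho$.

The first lemma says that tuples near $X$ which look alike in $A[X,\rho]$ also look alike in $A$, even with distant vertices as parameters.

**Lemma 2.** *Let $B=A[X,\rho]$, and let $h,k\ge0$ be integers with $h+2^k\le\rho$. Suppose that*

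- *$\bar s$ is a tuple in $B$;*
- *all entries of $\bar u$ and $\bar u'$ have level at most $h$;*
- *$\bar z$ is a tuple in $A$ whose entries all have level greater than $h+2^k$.*

*If $\bar s\bar u\equiv_k^B\bar s\bar u'$, then $\bar z\bar s\bar u\equiv_k^A\bar z\bar s\bar u'$.*

*Proof.* We use induction on $k$.

Let $k=0$. Atomic formulas within $\bar s\bar u$ are preserved by hypothesis. Those within $\bar z\bar s$ involve the same vertices on both sides. An entry of $\bar z$ and an entry of $\bar u$ or $\bar u'$ differ in level by at least $2$, so they are neither equal nor neighbours. This covers all atomic formulas.

Let $k\ge1$ and $h'=h+2^{k-1}$. By symmetry, it suffices to find for each $c\in A$ some $c'\in A$ with
$$\bar z\bar s\bar uc\equiv^A_{k-1}\bar z\bar s\bar u'c'.$$

If $\ell(c)>h'$, take $c'=c$. Apply the induction hypothesis with the same $h$ and with $\bar zc$ in place of $\bar z$.

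If $\ell(c)\le h'$, then $c\in B$, so some $c'\in B$ satisfies $\bar s\bar uc\equiv^B_{k-1}\bar s\bar u'c'$. Levels are colours of $B$, so $\ell(c')=\ell(c)$. Apply the induction hypothesis to $\bar uc$ and $\bar u'c'$ with $h'$ in place of $h$. This is allowed because $h'+2^{k-1}=h+2^k$. ∎

**Lemma 3.** *Given $k$, a structure $A$ with $\gamma$ colours and maximum degree $d$, and a tuple $\bar z$, one can compute $\mathrm{tp}_k(A,\bar zb)$ for all $b\in A$ in total time $O_{k,\gamma,d,|\bar z|}(|A|)$.*

*Proof.* We use induction on $k$. The case $k=0$ is immediate, so let $k\ge1$. For any single $b$, the induction hypothesis applied to $\bar zb$ gives $\mathrm{tp}_k(A,\bar zb)$ in linear time. It therefore suffices to split $A$, in linear time, into boundedly many classes on each of which this type is constant.

Put $\rho=2^k$. Each of the boundedly many vertices within distance $\rho$ of $\bar z$ forms its own class. Group the other vertices $b$ by the isomorphism type of $A[\{b\},\rho]$. These structures have bounded size, so there are boundedly many groups, and we find them in linear time.

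Suppose that $b,b'$ lie in the same group and are at distance greater than $2\rho+1$. Then $B=A[\{b,b'\},\rho]$ is the disjoint union of $A[\{b\},\rho]$ and $A[\{b'\},\rho]$. It has an automorphism exchanging $b$ and $b'$, so $b\equiv_k^Bb'$. Lemma 2, with $h=0$ and $\bar s$ empty, gives $\bar zb\equiv_k^A\bar zb'$.

A ball of radius $2\rho+1$ has at most $M=(d+1)^{2\rho+1}$ vertices. In a group with more than $2M$ members, any two members are therefore both at distance greater than $2\rho+1$ from some third member. So the type is constant on such a group, and we make it one class. We split every other group into singletons. ∎

## 3. Proof of Theorem 1

### 3.1 What the algorithm stores

We may assume $q\ge1$. Rename variables so that a quantifier in the scope of exactly $i-1$ other quantifiers binds $x_i$. For a tuple $\bar W=(W_1,\dots,W_q)$ of subsets of $V$ and a subformula $\psi$ of $\varphi$, let $\psi^{\bar W}$ be $\psi$ with every quantifier on $x_i$ restricted to $W_i$, for all $i$. Call $\bar W$ *faithful* if
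$$G\models\varphi\iff G\models\varphi^{\bar W}.$$
We start with $W_1=\dots=W_q=V$, which is faithful, and follow the construction sequence.

A vertex is *live* if it belongs to some $W_i$. The *live structure* $A$ consists of the live vertices, the current relations $E,N$ restricted to them, one colour for each current part, and one colour for each $W_i$. At every moment:

> $(*)$ Adjacency in $G$ between live vertices is definable in $A$ by a quantifier-free formula.

Indeed, a resolved pair is an edge of $G$ exactly when it lies in $E$. All currently unresolved pairs between two given parts, or inside one given part, will be resolved by the same later step. So whether an unresolved pair is an edge depends only on the parts of its ends. The formula in $(*)$ is used only in the analysis.

### 3.2 Pruning

At a merge step we simply unite two colours. At a step that resolves $P$ and $Q$, we first run the following procedure, and then carry out the resolve on the vertices that are still live.

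> **Prune.** Let $A$ be the live structure, $X$ the set of live vertices in $P\cup Q$, and $B=A[X,2^q]$. The structures $A,B$ and the levels $\ell$ stay fixed during the procedure. For $i=1,\dots,q$, in this order:
>
> 1. Let $Z_i=\{b\in W_i:\ell(b)\le2^{q-i}\}$.
> 2. Let $\bar s$ list the vertices of $K_1\cup\dots\cup K_{i-1}$, chosen in the earlier rounds.
> 3. Choose $K_i\subseteq Z_i$ containing exactly one vertex for each value of $\mathrm{tp}_{q-i}(B,\bar sb)$ with $b\in Z_i$.
> 4. Remove $Z_i\setminus K_i$ from $W_i$.

**Lemma 4.**

*(a) Pruning keeps $\bar W$ faithful.*

*(b) After pruning, at most $D$ vertices of level at most $1$ are live, where $D\geq 1$ is a computable function of $q$ and $w$ alone.*

*Proof.* (a) Consider round $i$, and put $k=q-i$. Let $b\in Z_i$, and let $b'\in K_i$ be its representative, so that $\bar sb\equiv_k^B\bar sb'$. Both $b$ and $b'$ have level at most $2^k$.

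Let $\bar a\in W_1\times\dots\times W_{i-1}$. These sets have already been pruned. So each entry $a_j$ either lies in $K_j$, and hence occurs in $\bar s$, or has level greater than $2^{q-j}\ge2^k+2^k$. Apply Lemma 2 with $h=2^k$ and $\rho=2^q$, letting $\bar z$ list the entries of the second kind. Together with (T1), it gives
$$\bar ab\equiv_k^A\bar ab'.$$

Now consider any subformula $\exists x_i\,\psi$ or $\forall x_i\,\psi$ of $\varphi$. The formula $\psi^{\bar W}$ has rank at most $k$. Its quantifiers range over $W_{i+1},\dots,W_q$, which have not yet been changed and so are colours of $A$. By $(*)$, its truth on live vertices is expressed in $A$ by a formula of rank at most $k$. Therefore
$$G\models\psi^{\bar W}(\bar a,b)\iff G\models\psi^{\bar W}(\bar a,b').$$

Thus round $i$ does not change the truth value of the restricted subformula at any $\bar a\in W_1\times\dots\times W_{i-1}$. These are the only tuples at which $\varphi^{\bar W}$ evaluates it. So the truth value of $\varphi^{\bar W}$ is unchanged.

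(b) Fix any $p\in P$, and consider the resolved graph on all of $V$ just after $P$ and $Q$ are resolved. In it, every vertex of $P\cup Q$ is within distance $2$ of $p$. Hence every vertex of $B$ is within distance $2^q+2$ of $p$, and $B$ meets at most $w$ parts.

We omit from $B$ the colours of the parts that it does not meet, which does not affect equivalence in $B$. Then $B$ has at most $w+q+2^q+1$ colours. By (T2), $|K_i|$ is bounded in terms of $q$, $w$ and $|K_1|+\dots+|K_{i-1}|$. By induction on $i$,
$$|K_1|+\dots+|K_q|\le D$$
for some computable $D=D(q,w)$. Finally, $2^{q-i}\ge1$ for every $i$, so a vertex of level at most $1$ that remains in $W_i$ lies in $K_i$. ∎

The bound $D$ does not depend on the degree of $A$, so the next argument is not circular.

### 3.3 Correctness

*The live structure always has maximum degree at most $D$.* Initially it has no edges. Merging and pruning raise no degree. A resolve gives new neighbours only to the surviving vertices of $X$. All neighbours of such a vertex, old or new, are surviving vertices of level at most $1$. By Lemma 4(b), there are at most $D$ of them.

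At the end every pair is resolved, so any two live vertices are neighbours. Hence at most $D+1$ vertices are live, and the stored relation $E$ is the adjacency of $G$ on them. We evaluate $\varphi^{\bar W}$ on these vertices by brute force, in time $O_{q,w}(|\varphi|)$. By Lemma 4(a), this decides whether $G\models\varphi$.

### 3.4 Running time

Let $m$ be the length of the sequence. We store adjacency lists for the live structure, a doubly linked list of the live vertices of each part, and a union–find structure for the partition of $V$. For now, count each union or find as one operation. The algorithm does not need to know $w$ or $D$.

A merge takes $O(1)$ operations. At a resolve, breadth-first search from $X$ builds $B$, which has at most $(D+1)^{2^q}|X|$ vertices. One find per vertex identifies its part. Since $B$ has bounded degree and boundedly many colours, and $|\bar s|\le D$, Lemma 3 computes the required types in time $O_{q,w}(|B|)$. Deleting a vertex takes bounded time, as does resolving the pairs among the at most $D$ survivors in $X$. So the step takes $O_{q,w}(1+|X|)$ operations.

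All but at most $D$ vertices of $X$ cease to be live in this step, and no vertex becomes live again. The sum of $|X|$ over all steps is therefore at most $n+Dm$. In total we use $O_{q,w}(n+m)$ operations.

**The length of the sequence.** We have $m=O(wn)$, as also noted in [DT1]. To see this, charge each resolve to whichever of its two parts is merged first, breaking ties arbitrarily. A resolve of $V$ with itself is charged to $V$.

Consider the resolves of $P,Q$ charged to a set $P$, at the last moment when $P$ is a part. The sets $Q$ are all still parts. They are distinct, because repeating a resolve would resolve no new pair. They all meet the radius-$1$ ball around any vertex of $P$. So $P$ is charged at most $w$ times. Only $2n-1$ sets are ever parts, which gives $m\le(n-1)+(2n-1)w$.

**Union–find.** An array of part names, rewritten at each merge, already gives total time $O_{q,w}(n^2+|\varphi|)$. This proves the theorem of [DT1].

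For linear time we use the theorem of Gabow and Tarjan [GT]: if a tree on $n$ elements is given in advance, and every union joins the two sets containing the ends of a tree edge, then $t$ unions and finds take time $O(n+t)$. For each merge in the input, join by an edge the two vertices that name its parts. These $n-1$ edges form the required tree. The total time is thus $O_{q,w}(n+|\varphi|)$, which proves Theorem 1. ∎

## 4. The radius is optimal up to a constant factor

This section is not needed for Theorem 1.

**Proposition 5.** *Let $r$ be a computable function with $\liminf_{q\to\infty} r(q)/2^q=0$. Suppose that Theorem 1 holds with radius $r(q)$ and time $O_{q,w}\big((n+|\varphi|)^{O(1)}\big)$. Then first-order model checking is fixed-parameter tractable on all graphs, that is, $\mathrm{FPT}=\mathrm{AW}[*]$.*

*Proof.* Let $G$ be any graph and $\varphi$ a sentence of rank $p$. Find $q\ge p+3$ such that $r(q)\le h$, where $h=2^{q-p-2}$. Form $G'$ by subdividing each edge of $G$ with $2h$ new vertices and attaching three new leaves to each original vertex.

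The original vertices are those of degree at least $3$, which is expressible with rank $3$. Two of them are adjacent in $G$ exactly when they are distinct and at distance at most $2h+1$ in $G'$. Since $2h+1\le2^{q-p}$, repeated halving expresses this with rank at most $q-p$. So we can compute a sentence $\varphi'$ of rank $q$, padded if necessary, with $G\models\varphi\iff G'\models\varphi'$.

For an original vertex $v$ and $0\le j\le h$, let $S_{v,j}$ be the set of vertices at distance $j$ from $v$ in $G'$. The nonempty sets among these partition $V(G')$. Construct $G'$ in four phases:

1. Resolve into $E$, one at a time, the edges between new vertices.
2. Merge each nonempty $S_{v,j}$ into one part.
3. For each original vertex $v$, resolve $\{v\}$ and $S_{v,1}$ into $E$.
4. Merge all parts, and then resolve the remaining pairs into $N$.

In the first two phases, every component of the resolved graph has at most $2h$ vertices. From then until the last step, the resolved graph is a subgraph of $G'$, and each $S_{v,j}$ lies within one part. A ball of radius $h$ in $G'$ meets sets $S_{v,j}$ for at most two vertices $v$. After the last step there is only one part.

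The radius-$r(q)$ width is therefore at most $2h+2$. Both $q$ and $h$ depend only on $p$, so the assumed algorithm decides $G\models\varphi$ in fixed-parameter time. ∎
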